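\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Longest monotone paths with $k$ slopes]
{The exponent of longest monotone paths in line arrangements with $k$ slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A monotone path in an arrangement of lines travels along the lines from left to right, and its length is its number of turns plus one. Dumitrescu proved that $n$ lines with $k$ slopes only admit monotone paths of length $O(n^{2-1/F_{k-1}})$, where $F_i$ is the $i$th Fibonacci number. This was known to be sharp for four and five slopes. We show that the exponent is sharp for every $k\geq 4$, by constructing paths of length $n^{2-1/F_{k-1}-o(1)}$. The construction iterates a new operation, the column product, which spends a single slope at each step. We then solve the same problem when the slopes are not allowed to depend on $n$. The supremum of the possible exponents becomes $2-1/D_k$, where $D_4=2$, $D_5=3$ and $D_{k+2}=2D_k$. In particular, from six slopes on, the slopes of an extremal arrangement have to vary with the number of lines.
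\end{abstract}

\maketitle

\section*{Introduction}

Consider $n$ non-vertical lines in the plane. A monotone path in their arrangement is a polygonal line which is contained in their union and meets every vertical line at most once. Its length is its number of turns plus one, and is clearly $O(n^2)$. The question of how long such a path can be goes back to Edelsbrunner and Guibas \cite{E,EG}. Sharir (see \cite{E}) found paths of length $\Omega(n^{3/2})$. The exponent was raised to $5/3$ by Matou\v{s}ek \cite{M}, to $7/4$ by Radoi\v{c}i\'c and T\'oth \cite{RT}, and to $2-O(1/\sqrt{\log n})$ by Balogh, Regev, Smyth, Steiger and Szegedy \cite{BRSSS}. Pinchasi and Rote \cite{PR} related the question to antichains of linearly separable sets.

Dumitrescu \cite{D} studied the maximum length $L_k(n)$ of a monotone path when the $n$ lines have at most $k$ slopes. For fixed $k\geq4$ he proved that $L_k(n)=O(n^{2-1/F_{k-1}})$, where $F_1=F_2=1$ and $F_{i+1}=F_i+F_{i-1}$. For $k=4$ and $k=5$, this bound is attained by the constructions of Sharir and Matou\v{s}ek. To our knowledge, the exponent of $L_k(n)$ was not known for any $k\geq 6$.

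Here we determine it for all $k\geq 4$, by proving that
\[
L_k(n)=n^{2-1/F_{k-1}-o(1)}
\]
(see Theorem~\ref{thm:lower} and Corollary~\ref{cor:main}). For instance, six slopes give the exponent $9/5$ and seven give $15/8$. As in \cite{BRSSS,M,RT}, we place small copies of a path at the points of a grid and join them by auxiliary lines. We add two ingredients to this method. First, the columns of the grid are left unconnected until the following step, so that each step requires only one new slope. Second, the grids are built from the sets with small sums of dilates of Konyagin and {\L}aba \cite{KL}, so that the copies share many lines in all the directions used so far.

The slopes in this construction depend on $n$, and one may ask what happens when they are fixed in advance. We show that the supremum of the exponents is then $2-1/D_k$, where $D_4,D_5,\ldots$ is the sequence $2,3,4,6,8,12,\ldots$ (see Theorem~\ref{thm:fixed}). The two answers differ for every $k\geq6$.

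Section~\ref{sec:paths} contains the definitions and the construction of the column product. In Section~\ref{sec:k} we iterate this product to bound $L_k(n)$ from below, and we include a proof of Dumitrescu's upper bound. Section~\ref{sec:fixed} is devoted to prescribed slopes, and Section~\ref{sec:questions} to what remains open.

\section{Monotone paths and broken paths}\label{sec:paths}

\subsection{Monotone paths}
A \emph{path} $P$ is the graph of a continuous piecewise linear function on a compact interval of positive length, called the \emph{range} of $P$. A \emph{subpath} is obtained by restricting the function to a smaller such interval. The \emph{edges} of $P$ are its maximal segments, and the \emph{turns} are the common endpoints of consecutive edges. The number of edges is the \emph{length} $|P|$. A \emph{line of} $P$ is a line containing an edge, and the \emph{slopes of} $P$ are those of its edges. The slope of a chord of $P$ always lies between the least and the greatest slope of $P$.

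For a finite set $S\subset\mathbb R$, let $L_S(n)$ be the maximum length of a path having at most $n$ lines, all with slopes in $S$. Thus $L_k(n)=\max_{|S|=k}L_S(n)$. The \emph{extreme} elements of $S$ are $\min S$ and $\max S$. They play a special role, because of the following elementary facts.

\begin{lemma}\label{lem:extreme}
Let $s<s'$, and let $P$ be a path with slopes in $[s,s']$.
\begin{itemize}
\item[(a)] A line of slope $s$ or $s'$ contains at most one edge of $P$.
\item[(b)] A line of $P$ of slope $s$ and a line of $P$ of slope $s'$ cross at an abscissa interior to the range of $P$.
\item[(c)] If $P$ has $a$ edges of slope $s'$ and $M$ lines of slope different from $s'$, then $a\leq M^2+1$. The same holds for $s$.
\end{itemize}
\end{lemma}

\begin{proof}
The forms $y-sx$ and $y-s'x$ are monotone along $P$, which gives (a).

For (b), take on each of the two lines an interior point of an edge. The chord joining these points has slope in $[s,s']$. Hence the lines cross between the abscissae of the two points, endpoints included.

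For (c), let $\ell$ be one of the $M$ lines. When $P$ leaves $\ell$ along an edge of slope $s'$, it moves strictly above $\ell$. If it comes back to $\ell$, it first does so along an edge whose slope is less than that of $\ell$. This edge lies on another of the $M$ lines, and each of these meets $\ell$ at most once. So $P$ leaves $\ell$ along an edge of slope $s'$ at most $M$ times. Every edge of slope $s'$, except possibly the first edge of $P$, is preceded by an edge on one of the $M$ lines. The case of $s$ is symmetric.
\end{proof}

\subsection{Broken paths}
Our construction deals with paths which are not yet entirely connected.

\begin{definition}
A \emph{broken path} is a sequence $B=(P_1,\ldots,P_q)$ of paths, called \emph{pieces}, whose ranges are disjoint and ordered from left to right. Its \emph{jumps} are the segments joining the right end of $P_i$ to the left end of $P_{i+1}$. We say that $B$ is \emph{$S$-admissible} if all its pieces have slopes in $S$ and all its jumps have slope greater than $\min S$.
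\end{definition}

We write $q(B)$ for the number of pieces, $\tau(B)$ for their total number of turns, and $m(B)$ for the number of distinct lines of the pieces. Jumps contribute neither to $\tau(B)$ nor to $m(B)$.

\begin{lemma}\label{lem:bridge}
Suppose that a jump of a broken path has slope strictly between $s$ and $\sigma$. Then the two adjacent pieces can be merged by adding a segment of slope $s$ and a segment of slope $\sigma$. This creates at most two lines, destroys no turn, and does not change the other jumps.
\end{lemma}

\begin{proof}
The vector of the jump is a combination of $(1,s)$ and $(1,\sigma)$ with positive coefficients.
\end{proof}

We call this operation \emph{bridging} the jump with $s$ and $\sigma$. An $S$-admissible broken path can thus be turned into a path using just one slope outside $S$: we bridge every jump with $\min S$ and a sufficiently large $\sigma$.

\subsection{The column product}
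A finite set of real numbers is \emph{generic} if its elements are algebraically independent over $\mathbb Q$. For $A\subset\mathbb R$ and $s\in\mathbb R$, put $A-sA=\{b-sa: a,b\in A\}$.

\begin{proposition}\label{prop:product}
Let $S$ be generic, let $B$ be an $S$-admissible broken path, and let $A\subset\mathbb R$ be finite and nonempty. There are a generic set $S^+$ with $|S^+|=|S|+1$ and an $S^+$-admissible broken path $B^+$ such that
\[
q(B^+)=|A|,\qquad \tau(B^+)\geq |A|^2\,\tau(B),
\]
\[
m(B^+)\leq m(B)\max_{s\in S}|A-sA|+2q(B)|A|^2 .
\]
\end{proposition}

We call $B^+$ a \emph{column product} of $B$ by $A$.

\begin{proof}
Choose a rational number $\varepsilon>0$ so small that:
\begin{itemize}
\item $1+\varepsilon g>0$ whenever $g$ belongs to $S$ or is the slope of a jump of $B$;
\item $\varepsilon(\max A-\min A)<|a-a'|$ for all distinct $a,a'\in A$.
\end{itemize}
The linear map $\varphi(x,y)=(x+\varepsilon y,y)$ sends $(1,g)$ to $(1+\varepsilon g)(1,\hat g)$, where $\hat g=g/(1+\varepsilon g)$. For $g>-1/\varepsilon$, the map $g\mapsto\hat g$ is increasing and takes values less than $1/\varepsilon$. By the first condition, $\varphi(B)$ is therefore an $\hat S$-admissible broken path, where $\hat S=\{\hat s:s\in S\}$. The set $\hat S$ is generic, since $\mathbb Q(\hat S)=\mathbb Q(S)$.

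For $\delta>0$ and $(a,b)\in A\times A$, consider the copy
\[
B_{a,b}=\varphi\bigl((a,b)+\delta B\bigr).
\]
By the second condition, the abscissa $a+\varepsilon b$ is strictly increasing for the lexicographic order on $A\times A$. So for small $\delta$ the copies, taken in this order, form a broken path $B'$ with $q(B)|A|^2$ pieces.

A line $y=sx+c$ of $B$ gives rise in $B_{a,b}$ to the image under $\varphi$ of the line $y=sx+\delta c+(b-sa)$. Hence
\[
m(B')\leq m(B)\max_{s\in S}|A-sA|.
\]
The jumps of $B'$ are of three kinds.
\begin{itemize}
\item A jump inside a copy has slope greater than $\min\hat S$.
\item A jump from $B_{a,b}$ to the next copy $B_{a,b'}$ of the same column has a slope which tends to $1/\varepsilon$ as $\delta\to0$. We fix $\delta$ so small that all these slopes exceed $\min\hat S$.
\item The other $|A|-1$ jumps lead from one column to the next.
\end{itemize}

Let $\sigma$ be transcendental over $\mathbb Q(S)$, greater than $\max \hat S$, and greater than the slope of every jump of $B'$. Bridge the jumps of the first two kinds with $\min\hat S$ and $\sigma$. This adds at most $2q(B)|A|^2$ lines. The result has $|A|$ pieces, at least $|A|^2\tau(B)$ turns, and slopes in $\hat S\cup\{\sigma\}$. All its jumps have slope less than $\sigma$.

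Finally, let $B^+$ be its reflection in the $x$-axis, and put $S^+=-(\hat S\cup\{\sigma\})$. This set is generic and has minimum $-\sigma$, so $B^+$ is $S^+$-admissible.
\end{proof}

\begin{remark}
The slope $\sigma$ serves two purposes: it closes the jumps inherited from $B$, and it joins consecutive copies within each column. The Fibonacci recurrence will come from this sharing.
\end{remark}

\section{Arrangements with $k$ slopes}\label{sec:k}

In this section we determine the exponent of $L_k(n)$. We first describe the sets $A$ to be used in Proposition~\ref{prop:product}, then we iterate the column product, and finally we compare the outcome with the upper bound. We extend the Fibonacci sequence by $F_0=0$ and $F_{-1}=1$. Logarithms are natural unless a base is indicated.

\subsection{Sets with small sums of dilates}
For $r=1$, the next lemma is the construction of Konyagin and {\L}aba \cite{KL}, which Conlon and Lim \cite{CL} proved to be optimal up to the constant. The same construction works in several variables.

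\begin{lemma}\label{lem:KL}
Let $S=\{s_1,\ldots,s_r\}$ be generic, and let $K\geq3$. There is a finite set $A\subset\mathbb Z[S]$ such that, for all $s\in S$,
\[
K\leq|A|\leq|A-sA|\leq K\exp\bigl(C_r(\log K)^{r/(r+1)}\bigr),
\]
where $C_r$ depends only on $r$.
\end{lemma}

\begin{proof}
Put $d=\lceil(\log K)^{1/(r+1)}\rceil$ and $H=\lceil K^{1/d^r}\rceil$. Let $A$ be the set of linear combinations of the $d^r$ monomials $s_1^{e_1}\cdots s_r^{e_r}$, $0\leq e_i<d$, with coefficients in $\{0,\ldots,H-1\}$. As $S$ is generic, $|A|=H^{d^r}\geq K$. As $0\in A$, we have $A\subset A-s_iA$.

Every element of $A-s_iA$ is a combination of a fixed set of $d^r+d^{r-1}$ monomials, with integer coefficients of absolute value less than $H$. Since $2H\leq4K^{1/d^r}$, we get
\[
|A-s_iA|\leq(2H)^{d^r+d^{r-1}}\leq16^{d^r}K^{1+1/d}.
\]
Both $d^r$ and $(\log K)/d$ are at most $2^r(\log K)^{r/(r+1)}$.
\end{proof}

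It is essential that $C_r$ does not depend on $S$, because the slopes produced by the column product vary with the size of the construction.

\subsection{The lower bound}

\begin{theorem}\label{thm:lower}
For every $k\geq4$ there is a constant $C$ such that, for all large $n$,
\[
L_k(n)\geq n^{2-1/F_{k-1}}\exp\bigl(-C(\log n)^{1-1/(k-1)}\bigr).
\]
\end{theorem}

\begin{proof}
Put $\theta=1-1/(k-1)$, and let $t\geq3$ be an integer. We write $U\preceq V$ if $U\leq V\exp(C(\log t)^\theta)$ for a constant $C$ depending only on $k$. We claim that for $2\leq j\leq k-1$ there are a generic set $S_j$ of size $j$ and an $S_j$-admissible broken path $B_j$ with
\begin{equation}\label{eq:induction}
m(B_j)\preceq t^{F_j},\qquad q(B_j)\preceq t^{F_{j-2}},\qquad\tau(B_j)\geq t^{2F_j-1}.
\end{equation}

For $j=2$, take any generic pair $S_2$, and let $B_2$ be a single path with $t+1$ edges whose slopes alternate between the two elements of $S_2$. It has no jump, so it is admissible.

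Assume \eqref{eq:induction} for some $j\leq k-2$. Apply Lemma~\ref{lem:KL} to $S_j$ with $K=t^{F_{j-1}}$. Since $j/(j+1)\leq\theta$, we obtain a set $A$ with
\[
t^{F_{j-1}}\leq|A|\leq|A-sA|\preceq t^{F_{j-1}}\qquad(s\in S_j).
\]
Let $B_{j+1}$ be a column product of $B_j$ by $A$, and let $S_{j+1}=S_j^+$. By Proposition~\ref{prop:product}, we have $q(B_{j+1})\preceq t^{F_{j-1}}$ and
\[
\tau(B_{j+1})\geq t^{2F_{j-1}+2F_j-1},\qquad
m(B_{j+1})\preceq t^{F_j+F_{j-1}}+t^{F_{j-2}+2F_{j-1}} .
\]
The first exponent is $2F_{j+1}-1$, and the other two are equal to $F_{j+1}$. This proves the claim.

Write $F=F_{k-1}$. Bridge all the jumps of $B_{k-1}$ with $\min S_{k-1}$ and one sufficiently large slope. We get a path with at most $k$ slopes and at least $t^{2F-1}$ turns. Its number of lines is at most
\[
m(B_{k-1})+2q(B_{k-1})\leq t^F\exp(C_1(\log t)^\theta),
\]
where $C_1$ depends only on $k$. Given a large $n$, let $t$ be the integer part of $\bigl(n\exp(-C_1(\log n)^\theta)\bigr)^{1/F}$. Then $3\leq t\leq n$, the path has at most $n$ lines, and $t^{2F-1}\geq n^{2-1/F}\exp(-C(\log n)^\theta)$ for a suitable $C$.
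\end{proof}

\noindent\emph{Example.} For $k=6$, the construction goes as follows, up to factors $t^{o(1)}$. A sixth slope joins the pieces of $B_5$ and gives the exponent $9/5$.
\[
\begin{array}{l|cccc}
 & B_2&B_3&B_4&B_5\\ \hline
\text{grid used}& - & t\times t& t\times t& t^2\times t^2\\
\text{lines}& t&t^2&t^3&t^5\\
\text{pieces}&1&t&t&t^2\\
\text{turns}&t&t^3&t^5&t^9
\end{array}
\]

\subsection{The upper bound and the exponent}
Apart from the value of the constant, the following bound is due to Dumitrescu. We prove it in order to keep the paper self-contained.

\begin{proposition}[\cite{D}]\label{prop:upper}
For $k\geq4$ and $n\geq1$, we have $L_k(n)\leq9^k\,n^{2-1/F_{k-1}}$.
\end{proposition}

\begin{proof}
For a path $P$, let $w(P)$ be one plus the number of pairs of lines of $P$ which cross at an abscissa interior to the range. Distinct turns give distinct pairs, so $|P|\leq w(P)$. Suppose that the slopes of $P$ lie in a set $T$ of size $j\geq2$, and let $a$ and $b$ count the edges whose slopes are the two extreme elements of $T$. Lemma~\ref{lem:extreme} gives $ab+1\leq w(P)$, whence
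\begin{equation}\label{eq:ab}
(a+1)(b+1)\leq2w(P).
\end{equation}

Put $\alpha_j=F_{k-j}/F_{k-1}$, $\beta_j=F_{k-j-1}/F_{k-1}$ and $c_j=2\cdot9^{j-2}$. We prove by induction that, for $2\leq j\leq k$ and with the notation chosen so that $a\leq b$,
\begin{equation}\label{eq:holder}
|P|\leq c_j\,(a+1)^{\alpha_j}(b+1)^{\beta_j}\,w(P)^{1-\alpha_j-\beta_j}.
\end{equation}
For $j=2$ this holds because $|P|\leq2a+1$ and $\alpha_2+\beta_2=1$.

Let now $|T|=j+1\leq k$, and write $\alpha=\alpha_j$, $\beta=\beta_j$. Then $1\geq\alpha\geq\beta\geq0$, while $\alpha_{j+1}=\beta$ and $\beta_{j+1}=\alpha-\beta$. Delete the $a$ edges of the rarer extreme slope. There remain paths $P_1,\ldots,P_p$ with $a-1\leq p\leq a+1$. The right ends of $P_1,\ldots,P_{p-1}$ are turns of $P$ which are interior to no $P_i$, so $\sum_iw(P_i)\leq w(P)$.

The slopes of $P_i$ lie in a set of size $j$, one extreme element of which is also extreme in $T$. Let $b_i$ count the edges of $P_i$ with this slope, and $a_i$ those with the other extreme slope. Since $\alpha\geq\beta$, the inequality \eqref{eq:holder} for $j$ remains true if its two counts are exchanged. With \eqref{eq:ab}, it gives
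\[
|P_i|\leq c_j(b_i+1)^{\alpha}(a_i+1)^{\beta}w(P_i)^{1-\alpha-\beta}
\leq2c_j(b_i+1)^{\alpha-\beta}w(P_i)^{1-\alpha}.
\]
Moreover $\sum_i(b_i+1)=b+p\leq2(b+1)$. By H\"older's inequality with weights $\beta$, $\alpha-\beta$ and $1-\alpha$,
\[
\sum_i|P_i|\leq4c_j(a+1)^{\beta}(b+1)^{\alpha-\beta}w(P)^{1-\alpha}.
\]
As $|P|=a+\sum_i|P_i|\leq1+2\sum_i|P_i|$, we obtain \eqref{eq:holder} for $j+1$.

For $j=k$ we have $\alpha_k=0$ and $\beta_k=1/F_{k-1}$. It remains to use $b+1\leq2n$ and $w(P)\leq n^2$.
\end{proof}

Theorem~\ref{thm:lower} and Proposition~\ref{prop:upper} together give our main result.

\begin{corollary}\label{cor:main}
For every $k\geq4$,
\[
\lim_{n\to\infty}\frac{\log L_k(n)}{\log n}=2-\frac1{F_{k-1}}.
\]
Consequently, as $\eta\to0$, the least $k$ for which $L_k(n)=\Omega(n^{2-\eta})$ is $\log_\phi(1/\eta)+O(1)$, where $\phi$ is the golden ratio.
\end{corollary}

\section{Arrangements with prescribed slopes}\label{sec:fixed}

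We now fix the set of slopes before letting $n$ grow. The \emph{exponent} of a finite set $S\subset\mathbb R$ is
\[
e(S)=\limsup_{n\to\infty}\frac{\log L_S(n)}{\log n}.
\]
Recall that $D_4=2$, $D_5=3$ and $D_{k+2}=2D_k$.

\begin{theorem}\label{thm:fixed}
For every $k\geq4$, we have $\displaystyle\sup_{|S|=k}e(S)=2-\frac1{D_k}$.
\end{theorem}

The two inequalities are Propositions~\ref{prop:fixedupper} and~\ref{prop:fixedlower} below. The first values compare with those of Section~\ref{sec:k} as follows.
\[
\begin{array}{c|ccccccc}
k&4&5&6&7&8&9&10\\ \hline
2-1/F_{k-1}&3/2&5/3&9/5&15/8&25/13&41/21&67/34\\
2-1/D_k&3/2&5/3&7/4&11/6&15/8&23/12&31/16
\end{array}
\]

\subsection{Separating pairs of lines}
The \emph{spread} of $S$ is the ratio of $\max S-\min S$ to the least distance between two distinct elements of $S$. A \emph{family} in a path $P$ is a sequence of subpaths whose ranges have disjoint interiors and are ordered from left to right.

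By Lemma~\ref{lem:extreme}(b), two lines having the two extreme slopes of a family can be used together by only one of its members. When the spread is small, almost the same conclusion holds as soon as one of the two slopes is extreme, provided that we first make a few cuts.

\begin{lemma}\label{lem:cut}
Let $P$ be a path with slopes in a set $S$ of spread $\Delta$, and let $P_1,\ldots,P_p$ be a family in $P$. Let $s\in S$, and suppose that the slopes of the $P_i$ are all at least $s$, or all at most $s$. Put $h=1+\lceil\log_2p\rceil$.

One can mark at most $2h$ points on each $P_i$ with the following effect. For every line $\ell$ of slope $s$ and every line $\ell'$ of another slope, there are only $O(\Delta^2h^2)$ indices $i$ such that some subpath of $P_i$, with no marked point in its interior, has an edge on $\ell$ and an edge on $\ell'$.
\end{lemma}

\begin{proof}
Apply a map $(x,y)\mapsto(x,c(y-sx))$ with a suitable $c\neq0$. We may then assume that $s=0$, that the slopes of $P$ lie in $[-\Delta,\Delta]$, and that each slope of each $P_i$ is either $0$ or at least $1$. In particular, the height $y$ is nondecreasing along each $P_i$.

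Take a binary tree of depth at most $h$, in which every internal node has two children, and whose leaves are $1,\ldots,p$ from left to right. We identify a node $V$ with the interval of leaves below it. Let $y^-(V)$ and $y^+(V)$ be the least and the greatest height of a point of $\bigcup_{i\in V}P_i$. For each $i$ and each node $V$ whose sibling contains $i$, mark on $P_i$ one point of height $y^-(V)$ and one of height $y^+(V)$, whenever such points exist. This uses at most $2h$ marks on $P_i$. If a subpath of $P_i$ has points strictly below and strictly above one of these heights, then it has a marked point in its interior.

Fix $\ell$ and $\ell'$, and move their intersection to the origin. Then $\ell$ is the $x$-axis, and we may assume that $\ell'$ is the line $y=\sigma x$ with $\sigma\geq1$. At most two of the $P_i$ have $0$ in their range. The rotation by $\pi$ about the origin preserves slopes and exchanges the roles of $y^-$ and $y^+$. So it is enough to count those indices $i_1<\cdots<i_M$ of the statement for which the range lies in $x>0$. We call them \emph{shared}.

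The subpath of $P_{i_r}$ given by the statement contains points $(u_r,0)$ and $(v_r,\sigma v_r)$. We have $0<u_r<v_r\leq u_{r+1}$, and
\[
u_r<\sigma v_r\leq\Delta(v_r-u_r).
\]
Hence $u_{r+1}\geq(1+1/\Delta)u_r$. With $K=\lceil\Delta^2\rceil$, it follows that $u_{r+K}>\Delta u_r$.

Let $W$ be a node all of whose leaves exceed $i_1$, with left child $V$ and right child $V'$. We claim that if $V$ contains a shared index, then $V'$ contains at most $K$ of them. Otherwise $V'$ contains $i_r$ and $i_{r+K}$ for some $r$. The paths indexed by $V$ lie over $[u_1,u_r]$, and $P$ passes through $(u_r,0)$, so $y^+(V)\leq\Delta u_r$. Since $V$ contains a shared index, $y^+(V)>0$. Therefore
\[
0<y^+(V)<u_{r+K}<\sigma v_{r+K}.
\]
The chosen subpath of $P_{i_{r+K}}$ then has a marked point in its interior, a contradiction.

By the claim and induction on the depth of the subtree, such a node $W$ contains at most $Kh+1$ shared indices. The leaves greater than $i_1$ are covered by at most $h$ such nodes, so $M\leq1+h(Kh+1)$.
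\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:fixedupper}
For every $k\geq4$ there is a constant $C$ such that, for all $n\geq3$ and all sets $S$ of size $k$ and spread $\Delta$,
\[
L_S(n)\leq C(\Delta\log n)^C\,n^{2-1/D_k}.
\]
\end{proposition}

\begin{proof}
In this proof, $U\lesssim V$ means that $U\leq C(\Delta\log n)^CV$ with $C$ depending only on $k$. Let $P$ be a path with at most $n$ lines and slopes in $S$. Put $T_k=S$. For $j\geq4$, let $T_{j-2}$ be $T_j$ without its two extreme elements. The last of these sets is $T_2$ or $T_3$.

We define families $\mathcal F_j$ in $P$, whose members have slopes in $T_j$, starting from $\mathcal F_k=(P)$. Given $\mathcal F_j$ with $j\geq4$, delete from each member the edges whose slope is extreme in $T_j$. The remaining portions form a family with slopes in $T_{j-2}$. If it is not empty, apply Lemma~\ref{lem:cut} to it twice, with $s=\min T_{j-2}$ and with $s=\max T_{j-2}$, and cut at all marked points. The result is $\mathcal F_{j-2}$. The members of $\mathcal F_{j-2}$ which come from $Q\in\mathcal F_j$ are the \emph{children} of $Q$.

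The total number of edges is at most $n^2$ initially, and each step multiplies it by at most $4h+1$. Hence $h=O_k(\log n)$ in every application of the lemma.

An \emph{outer pair} of $Q\in\mathcal F_j$ is a pair of non-parallel lines of $Q$, at least one of which has a slope extreme in $T_j$. By Lemma~\ref{lem:cut}, and because each portion was cut into at most $4h+1$ parts, a given pair of lines is an outer pair of $\lesssim1$ members of each family. Let $E(Q)$ be the number of outer pairs of $Q$, and define recursively
\[
Z(Q)=\sum_{R\text{ child of }Q}Y(R),\qquad Y(Q)=E(Q)+Z(Q).
\]
Let $\mu(Q)$ be the number of lines of $Q$ whose slope is not extreme in $T_j$. The descendants of $Q$ use only these lines. Therefore
\begin{equation}\label{eq:Y}
Y(P)\lesssim n^2\qquad\text{and}\qquad Z(Q)\lesssim\mu(Q)^2.
\end{equation}

Put $f_2=1/2$, $f_3=2/3$ and $f_j=(1+f_{j-2})/2$. We show by induction on $j$ that
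\begin{equation}\label{eq:Q}
|Q|\lesssim1+Y(Q)^{f_j}\qquad(Q\in\mathcal F_j).
\end{equation}
We drop $Q$ from the notation, and let $a\geq b$ be the numbers of edges of $Q$ with the two extreme slopes of $T_j$. By Lemma~\ref{lem:extreme}, we have $E\geq a(b+\mu)$ and $a\leq(b+\mu)^2+1$. If $a\geq2$, this gives $a\leq 2(b+\mu)^2$ and so $a^3\leq2E^2$. In all cases,
\begin{equation}\label{eq:a}
a\leq1+2E^{2/3}.
\end{equation}
We distinguish three cases.
\begin{itemize}
\item If $j=2$, then $|Q|\leq2b+1\leq2E^{1/2}+1$.
\item If $j=3$, no two consecutive edges have the middle slope. So $|Q|\leq4a+1$, and \eqref{eq:a} applies.
\item If $j\geq4$, write $f=f_{j-2}$. The path $Q$ has $\lesssim a+1$ children. The induction hypothesis and H\"older's inequality give
\[
|Q|\lesssim(a+1)+(a+1)^{1-f}Z^f .
\]
The first term is bounded by \eqref{eq:a}, since $f_j\geq2/3$. For the second, \eqref{eq:Y} yields $(a+1)Z^{1/2}\lesssim a\mu+Z^{1/2}\leq E+Z=Y$. As $f\geq1/2$ and $Z\leq Y$,
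\[
(a+1)^{1-f}Z^f=\bigl((a+1)Z^{1/2}\bigr)^{1-f}Z^{(3f-1)/2}\lesssim Y^{(1+f)/2}.
\]
\end{itemize}
This proves \eqref{eq:Q}. With \eqref{eq:Y} we get $|P|\lesssim n^{2f_k}$. Finally $2f_k=2-1/D_k$, because $f_4=3/4$, $f_5=5/6$ and $1-f_{j+2}=(1-f_j)/2$.
\end{proof}

\begin{corollary}
For every $k\geq6$ there is $c>0$ such that, for all large $n$, any set $S$ of size $k$ with $L_S(n)\geq n^{-c}L_k(n)$ has spread at least $n^c$.
\end{corollary}

\begin{proof}
We have $F_{k-1}>D_k$ for $k=6$ and $k=7$, and hence for all $k\geq6$ since $F_{i+2}\geq2F_i$. Now compare Theorem~\ref{thm:lower} with Proposition~\ref{prop:fixedupper}.
\end{proof}

\subsection{The lower bound}
The column product is no longer suitable, since its new slope depends on the size of the grid. Instead we take one grid of fixed size and enlarge it by the usual device of digit expansions.

\begin{lemma}\label{lem:digits}
Let $S$ be generic and let $\eta>0$. There is a constant $M$ such that, for every $N\geq1$, some set $G\subset\mathbb R^2$ with $N\leq|G|\leq MN$ has the following properties:
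\begin{itemize}
\item the points of $G$ have distinct abscissae, and every segment joining two of them has slope in $(-M,M)$;
\item for each $s\in S$, the form $y-sx$ takes at most $|G|^{1/2+\eta}$ values on $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi\in\mathbb R$ be transcendental over $\mathbb Q(S)$. Put $s^\circ=s/(1-\xi s)$ and $S^\circ=\{s^\circ:s\in S\}$. Since $\mathbb Q(S^\circ,\xi)=\mathbb Q(S,\xi)$, the set $S^\circ\cup\{\xi\}$ is generic of size $|S|+1$. Lemma~\ref{lem:KL}, with $K$ large, gives a set $A\subset\mathbb Z[S^\circ]$ such that $|A|\geq2$ and $|A-s^\circ A|\leq|A|^{1+2\eta}$ for all $s\in S$.

Let $G_1=\{(a+\xi b,b):a,b\in A\}$. Its $|A|^2$ points have distinct abscissae, because $\xi\notin\mathbb Q(S^\circ)$. On $G_1$ we have $y-sx=(1-\xi s)(b-s^\circ a)$, so this form takes at most $|G_1|^{1/2+\eta}$ values.

Let $\rho$ be the least difference between two abscissae of $G_1$, and let $R\geq\rho$ be the diameter of $G_1$. Fix $0<\delta<1$ with $R\delta/(1-\delta)\leq\rho/2$, and put
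\[
G_r=\{g_0+\delta g_1+\cdots+\delta^{r-1}g_{r-1}:g_0,\ldots,g_{r-1}\in G_1\}.
\]
Suppose that two such sums first differ in position $i$. Then their abscissae differ by at least $\delta^i\rho/2$, and their ordinates by at most $3\delta^iR/2$. So $|G_r|=|G_1|^r$, and the segments joining points of $G_r$ have slopes of absolute value at most $3R/\rho$. By linearity, $y-sx$ takes at most $|G_r|^{1/2+\eta}$ values on $G_r$. We take $M=\max(|G_1|,4R/\rho)$, and $G=G_r$ for the least $r\geq1$ such that $|G_r|\geq N$.
\end{proof}

\begin{proposition}\label{prop:fixedlower}
Let $e_k$ be the supremum of $e(S)$ over generic sets $S$ of size $k$. Then $e_k\geq2-1/D_k$ for all $k\geq4$.
\end{proposition}

\begin{proof}
Fix a generic set $S$ with $|S|\geq2$, and $\eta>0$. Take $M$ as in Lemma~\ref{lem:digits}, and enlarge it so that $M>|s|+1$ for all $s\in S$. Choose $\sigma_-<-M$ and $\sigma_+>M$ such that $S'=S\cup\{\sigma_-,\sigma_+\}$ is generic.

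Let $B$ be a broken path whose pieces have slopes in $S$ and whose jumps have slopes in $(-M,M)$. Given $N$, take $G$ from the lemma. For small $\delta>0$, the copies $g+\delta B$, $g\in G$, form a broken path whose jumps all have slopes in $(-M,M)$. Bridge them with $\sigma_-$ and $\sigma_+$. We obtain a path with slopes in $S'$, with at least $N\tau(B)$ turns, and with
\begin{equation}\label{eq:lines}
O\bigl(m(B)N^{1/2+\eta}+q(B)N\bigr)
\end{equation}
lines. Neither $S'$ nor the implied constant depends on $B$ or $N$. We use this in two ways.

First, let $B$ be a single path with at most $n$ lines and length $L_S(n)$, and let $N=n^2$. The new path has $O(n^{2+2\eta})$ lines and at least $n^2(L_S(n)-1)$ turns. Hence $e(S')\geq(2+e(S))/(2+2\eta)$. As $S$ and $\eta$ are arbitrary,
\begin{equation}\label{eq:halving}
2-e_{j+2}\leq(2-e_j)/2\qquad(j\geq2).
\end{equation}
Since $e_2\geq1$, this settles all even $k$.

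Second, let $S=\{s_1<s_2<s_3\}$ and let $t\geq1$ be an integer. A \emph{tooth} consists of $2t$ edges of slopes $s_2,s_3,\ldots,s_2,s_3$, followed by an edge of slope $s_1$ which ends on the line of the first edge. A \emph{row} consists of $t$ translates of a tooth, placed end to end. These translations have slope $s_2$. So a row has $t$ lines of slope $s_2$, at most $t$ lines of slope $s_1$, and at most $t^2$ lines of slope $s_3$.

Let $B$ consist of $t$ translates of a row by consecutive multiples of a vector of slope $s_3$. We take this vector so long that the ranges are disjoint and the slopes of the jumps are within $1$ of $s_3$. The translates have the same lines of slope $s_3$, so
\[
m(B)\leq3t^2,\qquad q(B)=t,\qquad\tau(B)\geq t^3 .
\]
With $N=t^2$, we get a path with at least $t^5$ turns and, by \eqref{eq:lines}, with $O(t^{3+2\eta})$ lines. Thus $e_5\geq5/3$, and \eqref{eq:halving} settles all odd $k\geq5$.
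\end{proof}

\section{Further questions}\label{sec:questions}

Corollary~\ref{cor:main} gives the exponent of $L_k(n)$, but for $k\geq6$ it does not give the order of magnitude up to a constant factor. Our loss comes from Lemma~\ref{lem:KL}, and by \cite{CL} some loss is unavoidable in that lemma. We do not know whether it is also unavoidable for paths. For instance, is $L_6(n)=o(n^{9/5})$? We also do not know whether the supremum in Theorem~\ref{thm:fixed} is attained.

Our lower bounds are for fixed $k$, and they do not improve the bound of \cite{BRSSS} for arbitrary arrangements. By Proposition~\ref{prop:upper}, a path of length $n^{2-O(1/\sqrt{\log n})}$ requires $\Omega(\log\log n)$ slopes. It would be interesting to know whether $O(\log\log n)$ slopes are enough.

\begin{thebibliography}{9}

\bibitem{BRSSS}
J. Balogh, O. Regev, C. Smyth, W. Steiger, and M. Szegedy, \textit{Long monotone paths in line arrangements}, Discrete Comput. Geom. \textbf{32} (2004), 167--176.

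\bibitem{CL}
D. Conlon and J. Lim, \textit{Sums of transcendental dilates}, arXiv:2212.10128 (2022).

\bibitem{D}
A. Dumitrescu, \textit{Monotone paths in line arrangements with a small number of directions}, Discrete Comput. Geom. \textbf{33} (2005), 687--697.

\bibitem{E}
H. Edelsbrunner, \textit{Algorithms in Combinatorial Geometry}, Springer (1987).

\bibitem{EG}
H. Edelsbrunner and L. J. Guibas, \textit{Topologically sweeping an arrangement}, Proc. 18th ACM Symposium on Theory of Computing (1986), 389--403.

\bibitem{KL}
S. Konyagin and I. {\L}aba, \textit{Distance sets of well-distributed planar sets for polygonal norms}, Israel J. Math. \textbf{152} (2006), 157--179.

\bibitem{M}
J. Matou\v{s}ek, \textit{Lower bounds on the length of monotone paths in arrangements}, Discrete Comput. Geom. \textbf{6} (1991), 129--134.

\bibitem{PR}
R. Pinchasi and G. Rote, \textit{On the maximum size of an anti-chain of linearly separable sets and convex pseudo-discs}, arXiv:0707.0311 (2007).

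\bibitem{RT}
R. Radoi\v{c}i\'c and G. T\'oth, \textit{Monotone paths in line arrangements}, Comput. Geom. \textbf{24} (2003), 129--134.

\end{thebibliography}

\end{document}
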